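\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\numberwithin{equation}{section}

\title{Almost primes over finite fields in the entire range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an asymptotic formula for the number of monic polynomials of degree $n$ over $\FF_q$ having exactly $k$ prime factors, with no restriction on the relative sizes of $k$, $n$ and $q$. The relative error is $O(1/(q+\log(n-k)))$ for all $k\le n-2$. Formulas for the entire range of $k$ were known for fixed $q$, by work of Hwang, while the formula of Elboim and Gorodetsky is uniform in $q$ but requires $k$ to be small.

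As applications, we find the threshold at which the formula of Elboim and Gorodetsky stops being asymptotic, and the threshold at which, for large $q$, the local laws for prime factors of polynomials and for cycles of permutations separate.
\end{abstract}

\section{Introduction}
Let $f_n$ be a uniformly random monic polynomial of degree $n$ over $\FF_q$, and let $\pi_n$ be a uniformly random element of $S_n$. Write $\Omega(f_n)$ for the number of prime factors of $f_n$, with multiplicity, and $K(\pi_n)$ for the number of cycles of $\pi_n$. For $n\ge2$ and $1\le k\le n$ we study the ratio
\[
R=R_q(n,k):=\frac{\PP(\Omega(f_n)=k)}{\PP(K(\pi_n)=k)}.
\]
Its denominator is a Stirling number divided by $n!$, and its asymptotics are known for all $k$ \cite{MW}. We set
\[
r:=\frac{k-1}{\log n},\qquad \varrho:=\frac{k}{\log(2n/k)},\qquad
h_q(z):=\prod_{d\ge1}\Big(\frac{(1-q^{-d})^{z}}{1-zq^{-d}}\Big)^{\pi_q(d)},
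\]
where $\pi_q(d)$ counts the monic irreducibles of degree $d$. Constants are absolute unless a subscript indicates otherwise.

Elboim and Gorodetsky \cite[Thm.~1.3, Rem.~1.4]{EG} studied $R$ for $r\le(1-\delta)q$. They obtained $R\sim h_q(r)$ under the further condition $r\le c_\delta\sqrt{\log(q\log n)}$, and left the true range of this formula undetermined. Our main result, Theorem~\ref{thm:main}, evaluates $R$ with neither condition. It needs some notation, so we begin with two of its consequences.

\begin{cor}\label{cor:h}
Fix $\delta\in(0,1)$. Along any sequence of triples $(q,n,k)$ with $q^n\to\infty$ and $r\le(1-\delta)q$,
\[
R\sim h_q(r)\qquad\text{if and only if}\qquad \varrho^2\log(2+\varrho)=o(q\log n).
\]
\end{cor}
For $k\le\sqrt n$, the condition says that $r=o\big(\sqrt{q\log n/\log(q\log n)}\big)$.

\begin{cor}\label{cor:one}
Along any sequence of triples $(q,n,k)$ with $q\to\infty$, we have $R\to1$ if and only if $k=o(\sqrt q\log(2n/k))$.
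\end{cor}

We turn to the main result. Define polynomials $W_j=W_{j,q}$ and functions $\ell$, $E_q$, $\Gamma^*$ by
\begin{gather*}
W_{j,q}(y):=\sum_{i=0}^{j}\binom ji\frac{q(q+1)\cdots(q+i-1)}{q^i}(y-1)^{j-i},\qquad \ell(v):=\frac{-\log(1-v)}{v},\\
E_q(z,v):=\prod_{d\ge2}\Big(1-\frac{zv^{d-1}}{q^d}\Big)^{-\pi_q(d)}e^{-zv^{d-1}/d},\qquad
\Gamma^*(z):=\frac{\Gamma(z)}{\sqrt{2\pi}\,z^{z-1/2}e^{-z}}.
\end{gather*}
Up to normalization, the $W_j$ are Charlier polynomials. Permutations correspond to $q=\infty$, where we put $W_{j,\infty}(y)=y^j$ and $E_\infty=1$. Let $k\le n-2$ and $q\le\infty$, write $\vartheta=v\frac{d}{dv}$, and let
\[
\phi_q(v):=\log\big(\ell'(v)\,W_{k-1,q}(\ell(v))\big).
\]
We shall see that $\vartheta\phi_q(u_q)=n-k-1$ for a unique $u_q\in(0,1)$. Set
\begin{equation}\label{eq:Psi}
w_q:=\frac{W_{k-1,q}'}{W_{k-1,q}}(\ell(u_q)),\qquad V_q:=\vartheta^2\phi_q(u_q),\qquad
\Psi_q:=\frac{e^{\phi_q(u_q)}\,E_q(w_q,u_q)}{u_q^{\,n-k-1}\sqrt{V_q}\;\Gamma^*(1+w_q)}.
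\end{equation}

\begin{thm}\label{thm:main}
For every prime power $q$ and all $1\le k\le n-2$,
\[
\frac{\PP(\Omega(f_n)=k)}{\PP(K(\pi_n)=k)}=\frac{\Psi_q}{\Psi_\infty}\left(1+O\left(\frac{\min\{1,k/\log n\}}{q\cL}\right)\right),\qquad
\cL:=\log\Big(2+\frac{n-k}{\min\{k,q\}}\Big).
\]
\end{thm}
The error term is always $O(1/(q+\log(n-k)))$. It is $O(1/(q\log n))$ for $k\le\sqrt n$, and for $k=O(\log n)$ it has the order $k/(q(\log n)^2)$ found in \cite{EG}.

\begin{remark}\label{rem:edge}
The cases in which the theorem gives no asymptotic formula are elementary. Direct counting gives
\begin{equation}\label{eq:edge}
R_q(n,n)=\prod_{i=1}^{n-1}\Big(1+\frac iq\Big),\qquad R_q(n,n-1)=\Big(1-\frac1q\Big)\prod_{i=1}^{n-3}\Big(1+\frac iq\Big).
\end{equation}
Suppose next that $q$ and $m=n-k$ are bounded. Let $B_q(m)$ be the number of monic $F$ with no root in $\FF_q$ and $\deg F-\Omega(F)=m$. Each such $F$ has $\Omega(F)\le m$, and for $k\ge m$ it can be completed to degree $n$ by linear factors in $\binom{k-\Omega(F)+q-1}{q-1}$ ways. Hence
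\[
q^n\,\PP(\Omega(f_n)=k)=B_q(m)\binom{k+q-1}{q-1}\Big(1+O\Big(\frac{qm}{k}\Big)\Big).
\]
Together with Theorem~\ref{thm:main}, these formulas cover every way in which $q^n$ can tend to infinity.
\end{remark}

When $q$ is large, the Charlier polynomial can be replaced by an elementary function. With $\alpha=(k-1)/q$ and $y\ge1$, let
\[
S(y):=\tfrac12\big(y+\alpha+\sqrt{(y-\alpha)^2+4\alpha}\big),\qquad \tau(y):=S(y)-y+1,\qquad \widetilde W:=S^{k-1}\tau^qe^{q(1-\tau)}.
\]
\begin{cor}\label{cor:elem}
Let $q$ exceed a suitable absolute constant and let $1\le k\le n-2$. Define $\tilde u_q$ and $\widetilde\Psi_q$ like $u_q$ and $\Psi_q$, using $\widetilde W$ instead of $W_{k-1,q}$. Then, with $S$ and $\tau$ evaluated at $\ell(\tilde u_q)$,
\[
R=\frac{\widetilde\Psi_q}{\Psi_\infty}\Big(1+\frac{\alpha\tau^2}{S^2}\Big)^{-1/2}\Big(1+O\Big(\frac1q\Big)\Big).
\]
\end{cor}

\subsection{Previous works on pointwise bounds}
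The number of integers up to $X$ with $k$ prime factors was found by Sathe \cite{Sat} and Selberg \cite{Sel} for $k\le(2-\delta)\log\log X$, and by Nicolas \cite{Nic} for $k\ge(2+\delta)\log\log X$. Balazard, Delange and Nicolas \cite{BDN} joined the two ranges by means of partial sums of the exponential series.

For polynomials and fixed $q$, the range $r\le q-\delta$ is due to Warlimont \cite{War}; see also Car \cite{Car}. Hwang \cite{Hwa} treated the entire range of $k$ for fixed $q$, using the convolution of a Poisson law and a negative binomial law. Datta \cite{Dat} gave another approach to large $k$, again for fixed $q$.

We know of three estimates that are uniform in $q$. Arratia, Barbour and Tavar\'e \cite[Thm.~6.1]{ABT} showed that $R=1+O(k/(q(\log n-k)))$ for $k<\log n$. Afshar and Porritt \cite[\S5]{AP} obtained $R=1+O(kn/q)$ for $kn=O(q)$. Finally, the theorem of Elboim and Gorodetsky gives $R=h_q(r)+O_\delta(e^{C_\delta r^2}k/(q(\log n)^2))$ for $r\le(1-\delta)q$, provided $q\ge(1-\delta)^{-2}$ and $n\ge C_\delta$. In particular \cite[Cor.~1.1]{EG},
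\begin{equation}\label{eq:EG}
R=h_q(r)+O\Big(\frac{k}{q(\log n)^2}\Big),\qquad r\le\frac32.
\end{equation}
We use \eqref{eq:EG} when $r$ is below a small constant. The rest of our argument is independent of \cite{EG}.

\subsection{Previous works related to the method}
Normalizing by the permutation probability, so as to gain uniformity in $q$, follows \cite{ABT,EG}. The separation of the smallest primes comes from \cite{Nic,BDN,Hwa}, and $W_{k-1}$ is a form of Hwang's convolution. A saddle point formula with a Gamma factor as in \eqref{eq:Psi} was obtained by Hildebrand and Tenenbaum \cite{HT} for the number of distinct prime factors of an integer. Shorrosh \cite{Sho} recently adapted it to distinct prime factors over a fixed finite field.

The main point here is to control $W_{k-1}(\ell(v))$ in the whole unit disc, uniformly in $k$ and $q$. We show that $\ell$ maps the disc into a parabolic region, and there we refine the induction by which Saff and Varga \cite{SV} obtained zero-free parabolas for three-term recurrences.

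\section{Preparation}
The letters $C$ and $c$ denote positive constants, not necessarily the same each time. In this section $2\le k\le n-2$, and
\[
\kappa:=k-1\ge1,\qquad M:=n-k-1\ge1,\qquad g(x):=-\log(1-x)-x.
\]
We usually omit the subscript $q$. For $z\ge1$ we have $\log\Gamma^*(z)\ll1/z$ and $(\log\Gamma^*)'(z)\ll1/z^2$.

\subsection{The function \texorpdfstring{$\ell$}{l}}
For $|v|<1$ we have
\[
\ell(v)=\int_0^1\frac{dt}{1-tv},\qquad p(v):=(1-v)\ell'(v)=\sum_{j\ge0}\frac{v^j}{(j+1)(j+2)}=\int_0^1\frac{1-t}{1-tv}\,dt.
\]
Thus $\Re\ell\ge1/2$ and $1/4\le|p(v)|\le p(|v|)\le1$. Also $\ell(v)=-\log|1-v|+O(1)$, so $|1-v||\ell(v)|^2\ll1$. Comparing coefficients gives $p-1=(1-v)(p-\ell)$ and $p'=\ell+O(1)$. As $\ell''/\ell'=1/(1-v)+p'/p$, we obtain
\begin{equation}\label{eq:ell}
(1-v)\ell'(v)=1+O\Big(\frac1{|\ell(v)|}\Big),\qquad (1-v)\frac{\ell''(v)}{\ell'(v)}=1+O\Big(\frac1{|\ell(v)|}\Big).
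\end{equation}

\begin{lem}\label{lem:ell}
Let $|v|<1$. Then $\ell(v)$ lies in the convex set
\[
\cS:=\{y\in\CC:\ |y-1|\le\Re y-1/20,\ |\Im y|\le2\},
\]
and
\begin{equation}\label{eq:elldecay}
\ell(|v|)-|\ell(v)|\gg\log\frac{|1-v|}{1-|v|}.
\end{equation}
\end{lem}
\begin{proof}
We have $|\Im\ell(v)|\le\int_0^1|\Im v||1-tv|^{-2}dt=|\arg(1-v)|<2$. The subharmonic function $F=|\ell-1|-\Re(\ell-1)$ is therefore bounded. By the maximum principle and symmetry, it suffices to prove $F(v)\le19/20$ for $v=e^{i\theta}$, $0<\theta<\pi$. Put
\[
\beta=\sin\frac\theta2,\qquad \chi(t)=\frac{\cos\theta-t}{|v-t|},\qquad \mu(t)=\frac{1-\chi(t)}{|v-t|}=-\frac{\chi'(t)}{1+\chi(t)}.
\]
Then $\int_0^1\mu=\log(2+2\beta)$, and $\mu(t)\ge2\beta^2/(1+t)$ because $\chi$ decreases. From $\ell(v)-1=\int_0^1t(\bar v-t)^{-1}dt$ and $\log(1+\beta)\le\beta-\beta^2/4$,
\[
F(v)\le\int_0^1t\mu(t)\,dt\le\log(2+2\beta)-2(2\log2-1)\beta^2\le\log2+\beta-\beta^2\le\log 2+\frac14<\frac{19}{20}.
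\]

For \eqref{eq:elldecay}, write $v=ue^{i\theta}$, choose $\zeta$ with $\zeta\ell(v)=|\ell(v)|$, and put $d_j=|1-\zeta e^{ij\theta}|$. Then
\[
Q:=2(\ell(u)-|\ell(v)|)=\sum_{j\ge0}\frac{u^j}{j+1}d_j^2.
\]
Square the inequality $d_0\le2d_j+d_{2j}$ and sum it with the weights $u^{2j}/(2j+1)$, whose total is at least $\ell(u)/2$. This gives $d_0^2\ell(u)\ll Q$. Since $|1-e^{ij\theta}|\le d_0+d_j$,
\[
2\log\frac{|1-v|}{1-u}=\sum_{j\ge1}\frac{u^j}{j}|1-e^{ij\theta}|^2\ll d_0^2\ell(u)+Q\ll Q.\qedhere
\]
\end{proof}

\subsection{The polynomials \texorpdfstring{$W_j$}{Wj}}
From the generating function
\begin{equation}\label{eq:Wgf}
\sum_{j\ge0}W_j(y)\frac{z^j}{j!}=e^{z(y-1)}(1-z/q)^{-q}=e^{zy+qg(z/q)}
\end{equation}
we see that $W_j$ has nonnegative coefficients, that $W_j'=jW_{j-1}$, and that $W_{j+1}=(y+j/q)W_j-(j/q)(y-1)W_{j-1}$. For $j\ge1$ set
\[
s_j:=\frac{W_j}{W_{j-1}},\qquad x_j:=\frac{j}{qs_j},\qquad t_j:=s_j-y,
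\]
and let $x_j=t_j=0$ for $j\le0$. Then $s_1=y$, and the recurrence becomes
\begin{equation}\label{eq:rec}
s_{j+1}=y+\frac jq-(y-1)x_j,\qquad\text{or equivalently}\qquad t_{j+1}=x_j(1+t_j).
\end{equation}
Logarithmic differentiation of $s_j$ gives
\begin{equation}\label{eq:dx}
x_j-x_{j-1}=\frac{s_j'}{qs_j}.
\end{equation}
We write $w(y):=W_\kappa'(y)/W_\kappa(y)=\kappa/s_\kappa(y)$. For $q=\infty$ we have $s_j=y$ and $x_j=0$.

\begin{lem}\label{lem:complex}
For $y\in\cS$ and $j\ge1$ we have $W_j(y)\ne0$, $|x_j|\le1$, $|s_j|\gg|y|\gg1$ and $s_j',s_j''\ll1$.
\end{lem}
\begin{proof}
We may assume $q<\infty$. We work in the larger region $|y-1|<\Re y$. Writing $y-1=a+ib$, we have $|y-1|<1+a$ and $a>-1/2$ there. We claim that
\begin{equation}\label{eq:ind}
\Re s_j\ge\frac12+\max\Big\{a,\frac{j-1}q\Big\},\qquad|\Im s_j|\le|b|.
\end{equation}
This holds for $j=1$. Assume it for $j$, and let $H=\max\{a,j/q\}$. As $q\ge2$ we have $\Re s_j\ge H$, so $1/s_j$ lies in the disc with diameter $[0,1/H]$. Hence
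\[
\Re\frac{y-1}{s_j}\le\frac{a+|y-1|}{2H}\le\frac{a+1/2}{H}.
\]
Since $ja/(qH)=\min\{a,j/q\}$, \eqref{eq:rec} gives $\Re s_{j+1}\ge1+a+j/q-\min\{a,j/q\}-1/2=1/2+H$. It also gives
\[
\Im s_{j+1}=(1-\Re x_j)\,b+\Re x_j\cdot\frac{a}{\Re s_j}\,\Im s_j .
\]
Here $0\le\Re x_j\le1$ and $|a|\le\Re s_j$, so $|\Im s_{j+1}|\le|b|$. This proves \eqref{eq:ind}, and with it the first three assertions.

The disc of radius $1/50$ about a point of $\cS$ lies in the larger region, and $|\Im s_j|\le3$ on it. The Borel--Carath\'eodory inequality now bounds the derivatives.
\end{proof}

\begin{lem}\label{lem:real}
Let $q<\infty$, $y\ge1$ and $\delta\in(0,1)$. Then $s_j$ and $x_j$ are nondecreasing in $j$, and $\max\{y,j/q\}\le s_j\le y+j/q$. With $x=x_\kappa(y)$,
\begin{equation}\label{eq:Wlower}
\log\frac{W_\kappa(y)}{y^\kappa}\ge qg(\min\{x,1-\delta\})-C_\delta.
\end{equation}
If $x\le1-\delta$, then $0\le t_\kappa\le x/\delta$ and
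\begin{equation}\label{eq:Wasymp}
\log\frac{W_\kappa(y)}{y^\kappa}=qg(x)+O_\delta\Big(\frac xy(1+qx^2)\Big).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:rec} and \eqref{eq:ind} we have $0<x_j\le1$ and $0\le t_j\le j/q$, which gives the bounds on $s_j$. Differentiating \eqref{eq:rec} yields $s_{j+1}'=1-x_j+x_js_j'(y-1)/s_j$, so $0\le s_j'\le1$ by induction. By \eqref{eq:dx}, $0\le x_j-x_{j-1}\le1/(qs_j)\le1/(qy)$. The first two of these inequalities give the monotonicity of $x_j$ and of $s_j$.

Iterating \eqref{eq:rec} gives $t_j=\sum_{i\ge1}x_{j-1}\cdots x_{j-i}$, while $g'(x_j)=\sum_{i\ge1}x_j^i$. If $x_j\le1-\delta$, it follows that
\[
0\le g'(x_j)-t_j\le\frac1{qy}\sum_{i\ge1}i^2x_j^{i-1}\ll_\delta\frac1{qy}.
\]
In particular $t_j\le x_j/\delta$. Comparing a Riemann sum with its integral, we get
\begin{equation}\label{eq:riemann}
q\sum_{j\le i}(x_j-x_{j-1})t_j=qg(x_i)+O_\delta(x_i/y)\qquad\text{if }x_i\le1-\delta.
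\end{equation}

Now $\log(W_\kappa/y^\kappa)=\sum_{j\le\kappa}\log(s_j/y)$ and $0\le\log(s_j/y)-t_j/s_j\le t_j^2/y^2$. Taking differences in $j=qx_js_j$ shows that
\[
\frac{t_j}{s_j}=q(x_j-x_{j-1})t_j+qx_{j-1}(t_j-t_{j-1})\frac{t_j}{s_j},
\]
and both terms on the right are nonnegative. So \eqref{eq:Wlower} follows from \eqref{eq:riemann} with the largest permissible $i\le\kappa$. If $x\le1-\delta$, then $\kappa=qxs_\kappa\ll_\delta qxy$, and the discarded terms total at most $\kappa t_\kappa^2/y^2+qxt_\kappa^2/y\ll_\delta qx^3/y$. This proves \eqref{eq:Wasymp}.
\end{proof}

\subsection{Generating functions}
Recall that $d\pi_q(d)\le q^d$ and $d\pi_q(d)=q^d+O(q^{\lfloor d/2\rfloor})$. For $|z|\le1.1q$ and $|v|\le1.1$, the $d$th factor of $E=E_q$ therefore has logarithm $O(|z|1.1^dq^{-\lceil d/2\rceil}+|z|^21.1^{2d}q^{-d})$. Thus $\log E$ is analytic and $O(|z|/q)$ in this polydisc. By Cauchy's estimates,
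\begin{equation}\label{eq:E}
|E|\asymp1,\qquad\partial_zE\ll1/q,\qquad\partial_vE\ll|z|/q\qquad(|z|\le1.05q,\ |v|\le1).
\end{equation}
Letting $v\to1^-$ in the identity $\sum_d(\pi_q(d)\log(1-v^d/q^d)+v^d/d)=0$, we find that for $0\le z<q$,
\begin{equation}\label{eq:h}
\log h_q(z)=qg(z/q)+\log E(z,1),\qquad(\log h_q)'(z)=\frac{z}{q-z}+O\Big(\frac1q\Big).
\end{equation}
By Lemmas~\ref{lem:ell} and \ref{lem:complex}, $\phi_q$ is analytic in $|v|<1$.

\begin{lem}\label{lem:gf}
We have
\[
(n-k)\kappa!\,\PP(K(\pi_n)=k)=[v^M]e^{\phi_\infty(v)},\qquad(n-k)\kappa!\,\PP(\Omega(f_n)=k)=[v^M]e^{\phi_q(v)}A(v),
\]
where $A$ is analytic in $|v|<1$ and satisfies
\[
A(v)=A_0(v)+O\Big(\frac1{q|\ell(v)|}\Big),\qquad A_0(v):=E(w(\ell(v)),v).
\]
\end{lem}
\begin{proof}
The exponential formula and unique factorization give
\begin{align*}
\sum_{n,k}\PP(K(\pi_n)=k)z^kv^{n-k}&=e^{z\ell(v)},\\
\sum_{n,k}\PP(\Omega(f_n)=k)z^kv^{n-k}&=\prod_{d\ge1}\Big(1-\frac{zv^{d-1}}{q^d}\Big)^{-\pi_q(d)}=e^{z(\ell(v)-1)}(1-z/q)^{-q}E(z,v).
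\end{align*}
Apply $z^{-1}\partial_v$ and take the coefficient of $z^\kappa v^M$. The first identity is immediate. In the second, differentiation replaces $E$ by $\ell'B$, where $B=E+\partial_vE/(z\ell')$.

By \eqref{eq:E}, $B=E+O(|1-v|/q)$, and $B=\sum_ib_i(v)(z/q)^i$ with $b_i\ll1.05^{-i}$. By \eqref{eq:Wgf}, the second identity holds with
\[
A(v)=\sum_{i\ge0}b_i(v)\,x_\kappa x_{\kappa-1}\cdots x_{\kappa-i+1},
\]
the $x_j$ being evaluated at $\ell(v)$. By \eqref{eq:dx} and Lemma~\ref{lem:complex}, the $i$th product is $x_\kappa^i+O(i^2/(q|\ell(v)|))$. Hence $A=B(qx_\kappa,v)+O(1/(q|\ell(v)|))$, and the lemma follows.
\end{proof}

\subsection{The saddle point}
Given $u\in(0,1)$, we write
\[
\sigma:=\frac1{1-u},\qquad L:=\ell(u),\qquad w:=w(L),\qquad N:=(1+w)u,\qquad\nu(v):=1+\big|\log(\sigma|1-v|)\big|.
\]
Note that $1\le L\le\sigma$ and $L=\log\sigma+O(1)$.

\begin{lem}\label{lem:phi}
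Let $q\le\infty$ and $0<u<1$. For $|v|<1$ and $j\ge1$,
\begin{gather}
s_j(\ell(v))-s_j(L)\ll\nu(v),\qquad\frac1{|s_j(\ell(v))|}\ll\frac{\nu(v)}{s_j(L)},\label{eq:svar}\\
(1-v)\phi'(v)=(1+w)\big(1+O(\nu(v)^2/L)\big).\label{eq:phi1}
\end{gather}
For $|v|=u$,
\begin{equation}\label{eq:decay}
\Re\phi(v)-\phi(u)\le-(1+cw)\log(\sigma|1-v|).
\end{equation}
Finally,
\begin{equation}\label{eq:phi2}
1+w/2\le(1-u)\phi'(u)\ll1+w,\qquad\vartheta^2\phi(u)\asymp N\sigma^2.
\end{equation}
\end{lem}
\begin{proof}
Put $y=\ell(v)$, so that $y-L\ll\nu(v)$. Lemma~\ref{lem:complex} gives the first part of \eqref{eq:svar}. It implies $s_j(L)\ll\nu(v)|s_j(y)|$, which is the second part. Consequently
\begin{equation}\label{eq:wvar}
1/|y|\ll\nu(v)/L,\qquad w(y)\ll w\nu(v),\qquad w(y)-w\ll w\nu(v)^2/L.
\end{equation}
Since $\phi'=\ell''/\ell'+w(y)\ell'$, \eqref{eq:phi1} follows from \eqref{eq:ell}.

Let $|v|=u$. The interval $[|y|,L]$ lies in $\cS$, and on it $0<s_\kappa\le s_\kappa(L)+CL\ll s_\kappa(L)$. So $W_\kappa'/W_\kappa\gg w$ there, and
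\[
|W_\kappa(y)|\le W_\kappa(|y|)\le W_\kappa(L)e^{-cw(L-|y|)}.
\]
Together with \eqref{eq:elldecay} and $|p(v)|\le p(u)$, this proves \eqref{eq:decay}.

Expanding \eqref{eq:decay} to second order at $v=u$ gives $\vartheta^2\phi(u)\ge(1+cw)u\sigma^2$. The upper bounds in \eqref{eq:phi2} follow from \eqref{eq:phi1} and Cauchy's estimate. Lastly, $(1-u)\phi'(u)\ge1+wp(u)\ge1+w/2$.
\end{proof}

By \eqref{eq:phi2}, $\vartheta\phi$ increases from $0$ to $\infty$ on $(0,1)$, so $u_q$ is well defined. From now on $u=u_q$ and $V=V_q$. A subscript $\infty$ marks the corresponding quantities at $q=\infty$. By \eqref{eq:phi2} and $\sigma=1+u\sigma$,
\begin{equation}\label{eq:sizes}
M\asymp N\sigma,\qquad N\gg1,\qquad V\asymp M\sigma,\qquad\sigma\asymp1+\frac{M}{1+w}.
\end{equation}
(For the second estimate, distinguish $u\le1/2$ from $u>1/2$.) Lemma~\ref{lem:real} gives $w\asymp\min\{q,\kappa/L\}$. Hence $\cL-C\le L\le\cL+\log L+C$, and
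\begin{equation}\label{eq:L}
L\asymp\cL.
\end{equation}

For $q=\infty$ we have $w_\infty L_\infty=\kappa$. The quantity $(1+w_\infty)\sigma_\infty\asymp1+w_\infty+M$ is at least $\kappa$, so it is $\asymp n$. It follows that
\begin{equation}\label{eq:inf}
L_\infty=\log n-\log(1+w_\infty)+O(1),\qquad L_\infty\asymp\log(2n/k),\qquad w_\infty\asymp\varrho.
\end{equation}
Since $w(y)\le\kappa/y$ for $y\ge1$, we have $\phi'\le\phi_\infty'$ on $(0,1)$, and therefore
\begin{equation}\label{eq:order}
u_\infty\le u,\qquad L_\infty\le L,\qquad w\le\kappa/L\le w_\infty.
\end{equation}

\subsection{Integral estimates}
Parametrize the circle $|v|=u$ by $v_\xi=ue^{i\xi/\sigma}$, $|\xi|\le\pi\sigma$. From $\sigma^2|1-v_\xi|^2=1+2u\sigma^2(1-\cos(\xi/\sigma))$ we get
\begin{equation}\label{eq:circle}
\sigma|1-v_\xi|\asymp1+|\xi|,\qquad\log(\sigma|1-v_\xi|)\gg u\log(1+\xi^2).
\end{equation}
Say that a function $a(\xi)$ has \emph{size} $\varepsilon$ if $|a(\xi)|\le\varepsilon\log^5(3+|\xi|)$ for $|\xi|\le\pi\sigma$, and $|a^{(j)}(\xi)|\le\varepsilon$ for $|\xi|\le1$ and $0\le j\le4$. For $G$ analytic in the unit disc, let
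\[
\|G\|:=\max_{|v|\le(1+u)/2}\frac{|1-v||G'(v)|}{\nu(v)^4}.
\]

\begin{lem}\label{lem:size}
The function $a(\xi)=G(v_\xi)-G(u)$ has size $O(u\|G\|)$. If $G'(u)=0$, it has size $O(u^2\|G\|)$.
\end{lem}
\begin{proof}
We have $a'(\xi)=iv_\xi G'(v_\xi)/\sigma\ll u\|G\|\log^4(3+|\xi|)/(1+|\xi|)$ by \eqref{eq:circle}. This bound remains true for complex $\xi$ with $|\Re\xi|\le2$ and $|\Im\xi|\le1/4$, since then $|v_\xi|\le(1+u)/2$ and $\sigma|1-v_\xi|\asymp1$. Integration and Cauchy's estimates give the first claim.

For the second we may assume $u\le1/8$. Then $G'\ll\|G\|$ on $|v|\le1/2$, so $G''\ll\|G\|$ on $|v|\le1/4$. As $G'(u)=0$, we get $G'\ll u\|G\|$ on $|v|\le2u$, which gains a factor $u$ above.
\end{proof}

Call $\Phi$ \emph{admissible} if it is analytic in the unit disc, real on $(-1,1)$, and
\[
\vartheta\Phi(u)=M,\qquad\|\Phi\|\ll1+w,\qquad b:=\frac{\vartheta^2\Phi(u)}{\sigma^2}\gg N,\qquad|e^{\Phi(v_\xi)-\Phi(u)}|\ll(1+\xi^2)^{-1/2-cN}.
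\]
These conditions are preserved by convex combinations. Put
\[
\psi(\xi):=\Phi(v_\xi)-\Phi(u)-\frac{iM\xi}\sigma,\qquad\langle a\rangle_\Phi:=\sqrt{\frac b{2\pi}}\int_{-\pi\sigma}^{\pi\sigma}a(\xi)e^{\psi(\xi)}\,d\xi,\qquad J(\Phi):=\langle1\rangle_\Phi.
\]
For $G$ analytic in the unit disc, Cauchy's formula reads
\begin{equation}\label{eq:cauchy}
[v^M]e^{\Phi(v)}G(v)=\frac{e^{\Phi(u)}}{u^M\sqrt{2\pi\vartheta^2\Phi(u)}}\,\langle G(v_\xi)\rangle_\Phi.
\end{equation}

\begin{lem}\label{lem:laplace}
Let $\Phi,\Phi_0,\Phi_1$ be admissible.
\begin{enumerate}
\item[(i)] If $|a(\xi)|\le\log^5(3+|\xi|)$, then $\langle a\rangle_\Phi\ll1$.
\item[(ii)] If $a$ has size $1$, then $\langle a\rangle_\Phi=a(0)+O(1/N)$. If also $a(0)=a'(0)=0$, then $\langle a\rangle_\Phi=a''(0)/(2b)+O(1/N^2)$.
\item[(iii)] $J(\Phi_1)-J(\Phi_0)\ll\|\Phi_1-\Phi_0\|/(1+w)^2$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:size}, $b\asymp N$, and for $|\xi|\le1$ we have $\psi(\xi)=-b\xi^2/2+\beta\xi^3+O(N\xi^4)$ with $\beta\ll N$. Since $N\gg1$, the range $|\xi|>1$ contributes $O(e^{-cN})$ to the averages in (i) and (ii). For $|\xi|\le1$, the inequality $|e^z-1-z|\le|z|^2\max\{1,|e^z|\}$ gives
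\[
e^{\psi(\xi)}=e^{-b\xi^2/2}(1+\beta\xi^3)+O\big((N\xi^4+N^2\xi^6)e^{-cN\xi^2}\big).
\]
This proves (i). For (ii), multiply by the Taylor expansion of $a$, with remainder $O(\xi^2)$ in the first case and $O(\xi^4)$ in the second, and integrate. Odd terms vanish, and $\sqrt N\int|\xi|^{2j}e^{-cN\xi^2}d\xi\ll_jN^{-j}$.

For (iii), let $G=\Phi_1-\Phi_0$, $\Phi_t=\Phi_0+tG$ and $a(\xi)=G(v_\xi)-G(u)$. Then $a(0)=a'(0)=0$, and $a$ has size $O(u^2\|G\|)$. The value $b_t$ of $b$ for $\Phi_t$ has derivative $-a''(0)$. By (ii), for $0\le t\le1$,
\[
\frac{d}{dt}J(\Phi_t)=\langle a\rangle_{\Phi_t}-\frac{a''(0)}{2b_t}\langle1\rangle_{\Phi_t}\ll\frac{u^2\|G\|}{N^2}=\frac{\|G\|}{(1+w)^2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:gamma}
Let $q\le\infty$ and suppose $w\gg1$. Then $\phi$ is admissible, and
\[
\Gamma^*(1+w)J(\phi)=\frac1{\Gamma^*(M)}+O\Big(\frac1{wL}\Big).
\]
\end{lem}
\begin{proof}
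Let $\lambda=(1-u)\phi'(u)$ and $\Phi_0(v)=-\lambda\log(1-v)$. As $wu\gg N$, Lemma~\ref{lem:phi} and \eqref{eq:circle} show that $\phi$ and $\Phi_0$ are admissible. By \eqref{eq:phi1}, both $\lambda-1-w$ and $\|\phi-\Phi_0\|$ are $O((1+w)/L)$. So $J(\phi)=J(\Phi_0)+O(1/(wL))$ by Lemma~\ref{lem:laplace}(iii).

We have $u=M/(M+\lambda)$, $\vartheta^2\Phi_0(u)=M(M+\lambda)/\lambda$ and $[v^M]e^{\Phi_0}=\binom{M+\lambda-1}{M}$. Thus \eqref{eq:cauchy} gives the exact value
\[
J(\Phi_0)=\frac{\Gamma^*(M+\lambda)}{\Gamma^*(M)\Gamma^*(\lambda)}.
\]
Since $\lambda\asymp1+w$ and $M+\lambda=\lambda\sigma\gg wL$, both $\Gamma^*(M+\lambda)$ and $\Gamma^*(1+w)/\Gamma^*(\lambda)$ are $1+O(1/(wL))$.
\end{proof}

\subsection{Comparison with permutations}
Let $q<\infty$, and set
\[
x:=w/q=x_\kappa(L),\qquad\eta:=x/L,\qquad\gamma:=u_\infty/u,\qquad\phi_*(v):=\phi_\infty(\gamma v).
\]
The rescaling ensures that $\vartheta\phi_*(u)=M$ and $\vartheta^2\phi_*(u)=V_\infty$.

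\begin{prop}\label{prop:compare}
Fix $\delta\in(0,1)$. Suppose $x\le1-\delta$ and $\eta\le c_\delta$, where $c_\delta$ is small enough. Then
\begin{gather}
1-\gamma\ll_\delta\eta/\sigma,\qquad w_\infty=w(1+O_\delta(\eta)),\qquad\|\phi-\phi_*\|\ll_\delta(1+w)\eta,\label{eq:comp1}\\
L=\log n-\log(1+w)+O_\delta(1),\qquad w-r=w\,\frac{\log(1+w)+O_\delta(1)}{\log n},\label{eq:comp2}\\
\log(\Psi_q/\Psi_\infty)=\log h_q(w)+O_\delta(\eta(1+wx)).\label{eq:comp3}
\end{gather}
\end{prop}
\begin{proof}
Constants in this proof may depend on $\delta$. Let $|v|<1$ and $y=\ell(v)$. By \eqref{eq:rec}, \eqref{eq:svar} and Lemma~\ref{lem:real}, $t_\kappa(y)=x_{\kappa-1}(y)(1+t_{\kappa-1}(y))\ll x\nu(v)^2$. With \eqref{eq:wvar}, this gives
\begin{equation}\label{eq:diff}
(1-v)(\phi_\infty'(v)-\phi'(v))=p(v)\frac{w(y)t_\kappa(y)}{y}\ll w\eta\,\nu(v)^4.
\end{equation}
In particular $0\le\vartheta\phi_\infty(u)-M\ll\eta N\sigma$. For $v\in[ue^{-1/\sigma},u]$ we have $\kappa/\ell(v)\ge w$, so $\vartheta^2\phi_\infty(v)\gg N\sigma^2$ by \eqref{eq:phi2}. As $\eta$ is small, $\log(1/\gamma)\ll\eta/\sigma$.

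It follows that $L-L_\infty\ll\eta$. Since $s_\kappa(L)=L+O(x)$, we get $w_\infty/w=s_\kappa(L)/L_\infty=1+O(\eta)$. Now \eqref{eq:comp2} follows from \eqref{eq:inf} and $r=ws_\kappa(L)/\log n$.

Let $|v|\le(1+u)/2$. By \eqref{eq:phi1} and \eqref{eq:diff}, $\phi_\infty'\ll(1+w)\nu(v)^4/|1-v|$ throughout the disc of radius $1/(4\sigma)$ about $v$. By Cauchy's estimate, $\gamma\phi_\infty'(\gamma v)-\phi_\infty'(v)$ is at most $O(\eta)$ times this bound. Combined with \eqref{eq:diff}, this completes the proof of \eqref{eq:comp1}.

Lemma~\ref{lem:size}, applied to $\phi-\phi_*$, gives $V_\infty=V(1+O(\eta))$. Also $\Gamma^*(1+w_\infty)/\Gamma^*(1+w)=1+O(\eta)$, and $\log E(w,u)=\log E(w,1)+O(x/\sigma)$ by \eqref{eq:E}. Therefore
\[
\log\frac{\Psi_q}{\Psi_\infty}=\log\frac{W_\kappa(L)}{L^\kappa}+\int_{u_\infty}^u(\vartheta\phi_\infty(v)-M)\frac{dv}v+\log E(w,1)+O(\eta).
\]
The integral is $O(N\eta^2)$, and \eqref{eq:comp3} follows from \eqref{eq:Wasymp} and \eqref{eq:h}.
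\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
If $k=1$, then $\Psi_q=\Psi_\infty$ and $R=n\pi_q(n)/q^n=1+O(q^{-\lceil n/2\rceil})$, which is enough. Let $k\ge2$. Choose $c_1\le1/2$ such that Proposition~\ref{prop:compare}, with $\delta=1/2$, applies whenever $x\le c_1$. Let $c_0\le c_1$ be a small absolute constant.

Suppose $w\le c_0$. By \eqref{eq:comp2} we have $s_\kappa(L)\asymp L\asymp\log n$, so $r\asymp w$ and $w-r\ll r/\log n$. We choose $c_0$ so that this forces $r\le3/2$. By \eqref{eq:comp3} and \eqref{eq:h},
\[
\frac{\Psi_q}{\Psi_\infty}=h_q(r)\Big(1+O\Big(\frac r{q\log n}\Big)\Big),\qquad h_q(r)\asymp1.
\]
The theorem then follows from \eqref{eq:EG} and \eqref{eq:L}.

From now on $w>c_0$, and so $w_\infty>c_0$ by \eqref{eq:order}. If $k\le\log n$, then $L\asymp\log n$ and $k\ge wL\gg\log n$. Thus $\min\{1,k/\log n\}\gg1$, and our task is to obtain a relative error $O(1/(qL))$. Put
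\[
I_q:=\Gamma^*(1+w)J(\phi),\qquad I_\infty:=\Gamma^*(1+w_\infty)J(\phi_\infty),
\]
where $J(\phi_\infty)$ is formed on the circle of radius $u_\infty$. By Lemma~\ref{lem:gf} and \eqref{eq:cauchy},
\begin{equation}\label{eq:exact}
R=\frac{\Psi_q}{\Psi_\infty}\cdot\frac{\Gamma^*(1+w)\langle A(v_\xi)\rangle_\phi}{E(w,u)\,I_\infty}.
\end{equation}

We first remove $A$. Lemma~\ref{lem:complex} gives $w'(y)\ll|w(y)|/|y|$ on $\cS$. By \eqref{eq:E} and \eqref{eq:wvar},
\[
(1-v)A_0'(v)\ll\frac{|w(\ell(v))|}{q|\ell(v)|}\ll\frac{w\nu(v)^2}{qL}.
\]
So $A_0(v_\xi)-A_0(u)$ has size $O(uw/(qL))$, and its average is $O(1/(qL))$ by Lemma~\ref{lem:laplace}(ii). The average of $A-A_0\ll\nu/(qL)$ is also $O(1/(qL))$, by Lemma~\ref{lem:laplace}(i). As $A_0(u)=E(w,u)\asymp1$, \eqref{eq:exact} becomes
\[
R=\frac{\Psi_q}{\Psi_\infty}\cdot\frac{I_q+O(1/(qL))}{I_\infty}.
\]

Next we check that $I_\infty\gg1$. Lemma~\ref{lem:gamma} gives $I_\infty=1/\Gamma^*(M)+O(1/\kappa)$, which suffices for large $\kappa$. If $\kappa$ is bounded, then so is $L_\infty=\kappa/w_\infty$, and so is $n$ by \eqref{eq:inf}. Then $I_\infty$ takes one of finitely many positive values.

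It remains to show that $I_q-I_\infty\ll1/(qL)$. If $x>c_1$, then $\kappa\ge wL\gg qL$, and we apply Lemma~\ref{lem:gamma} to both $I_q$ and $I_\infty$.

If $x\le c_1$, we use \eqref{eq:comp1}. It gives $u_\infty\asymp u$, $\sigma_\infty\asymp\sigma$ and $w_\infty\asymp w$. Hence \eqref{eq:circle} also holds with $\sigma_\infty|1-\gamma v_\xi|$ in place of $\sigma|1-v_\xi|$. By \eqref{eq:comp1} and Lemma~\ref{lem:phi} at $u_\infty$, the function $\phi_*$ is admissible. Moreover $J(\phi_*)=J(\phi_\infty)$ by \eqref{eq:cauchy}. Lemma~\ref{lem:laplace}(iii) and the bound on $(\log\Gamma^*)'$ now yield
\[
I_q-I_\infty\ll\frac{\|\phi-\phi_*\|+|w-w_\infty|}{(1+w)^2}\ll\frac{\eta}{1+w}\le\frac1{qL}.
\]
In view of \eqref{eq:L}, the theorem is proved. \qed

\section{Proof of Corollary~\ref{cor:h}}\label{sec:h}
Let $\Delta=\varrho^2\log(2+\varrho)/(q\log n)$. We may pass to subsequences, and in particular assume that either $\Delta\to0$ or $\Delta\ge\varepsilon$ for a fixed $\varepsilon>0$.

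For $k=1$ both conditions of the corollary hold. For $k\ge n-1$ we have $\Delta\asymp n^2/q$, and $\log h_q(r)\ll_\delta\min\{r(1+r)/q,r\}$ by \eqref{eq:h}. If $\Delta\to0$, then $h_q(r)\to1$, and $R\to1$ by \eqref{eq:edge}. Otherwise $n\to\infty$, and \eqref{eq:edge} gives $\log R\gg\min\{n^2/q,n\}$. Since $r=o(n)$, we get $R\not\sim h_q(r)$.

Assume now $2\le k\le n-2$. By \eqref{eq:inf},
\begin{equation}\label{eq:logn}
\log n\ll L_\infty\log(2+w_\infty),\qquad w_\infty-r\ll\frac{w_\infty\log(2+w_\infty)}{\log n},\qquad r\ll w_\infty\ll1+r^2.
\end{equation}
The last bound comes from the first, which says that $w_\infty\ll r\log(2+w_\infty)$. The point $u_\infty$ minimizes $\phi_\infty(v)-M\log v$ on $(0,1)$, and $V/V_\infty\ll1+w_\infty$ by \eqref{eq:sizes}. So, with no condition on $r$,
\begin{equation}\label{eq:lower}
\log\frac{\Psi_q}{\Psi_\infty}\ge\log\frac{W_\kappa(L)}{L^\kappa}-C\log(2+r).
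\end{equation}

Suppose $\Delta\to0$. Then
\[
\Delta':=\frac{(1+w_\infty)^2\log(2+w_\infty)}{q\log n}\ll\Delta+\frac1{q\log n}\to0.
\]
By \eqref{eq:order} and \eqref{eq:logn}, $(1+w)^2/(qL)\ll\Delta'$ and $x\le r/q+O(\Delta')$. Thus Proposition~\ref{prop:compare} eventually applies with $\delta/2$. Together with Theorem~\ref{thm:main}, it gives $\log R=\log h_q(w)+O_\delta(\Delta')$. By \eqref{eq:comp2} and \eqref{eq:h}, $\log h_q(w)=\log h_q(r)+O_\delta(\Delta')$. Hence $R\sim h_q(r)$.

Suppose $\Delta\ge\varepsilon$. Since $\varrho\ll q^2$ by \eqref{eq:logn}, we must have $q\to\infty$, and then $\varrho\to\infty$. Theorem~\ref{thm:main} gives $R\sim\Psi_q/\Psi_\infty$.

Consider first the case where $x\le1-\delta/2$ and $\eta\to0$. Then $w\sim w_\infty\to\infty$, and \eqref{eq:comp2} and \eqref{eq:h} give
\[
\log h_q(w)-\log h_q(r)\gg\frac{w(w-r)}q\asymp\frac{w^2\log w}{q\log n}\asymp\Delta.
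\]
As $\log n\sim L+\log w$, the error term of \eqref{eq:comp3}, divided by $\Delta$, is
\[
\ll_\delta\Big(\frac1w+x\Big)\Big(\frac1{\log w}+\frac1L\Big)\ll\frac1{\log w}+\eta\to0.
\]
So $\log(R/h_q(r))\gg\varepsilon$.

In the remaining cases, either $x>1-\delta/2$, or $x\le1-\delta/2$ and $\eta$ is bounded away from $0$. In the latter event $x$ is bounded away from $0$, while $L$ and $\kappa/q=xs_\kappa(L)$ are bounded above. As $\kappa\ge qx\to\infty$, we have $n\to\infty$, and so $r/q\to0$. In both events, $\min\{x,1-\delta/2\}\ge r/q+\varepsilon'$ eventually, for a fixed $\varepsilon'>0$. By \eqref{eq:lower}, \eqref{eq:Wlower}, \eqref{eq:h} and the convexity of $g$,
\[
\log(R/h_q(r))\ge qg(\varepsilon')-O_\delta(\log q)\to\infty.
\]
Thus $R\not\sim h_q(r)$ in every case. \qed

\section{Proof of Corollary~\ref{cor:one}}
The cases $k=1$ and $k\ge n-1$ are handled as in Section~\ref{sec:h}. Otherwise $R\sim\Psi_q/\Psi_\infty$ by Theorem~\ref{thm:main}. After passing to a subsequence, either $x\to0$ or $x\ge\varepsilon$ for a fixed $\varepsilon\in(0,1/2)$.

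If $x\to0$, then Proposition~\ref{prop:compare} and \eqref{eq:h} give $w\sim w_\infty\asymp\varrho$ and
\[
\log R=\Big(\frac12+o(1)\Big)\frac{w^2}q+o(1).
\]
So $R\to1$ exactly when $\varrho=o(\sqrt q)$.

If $x\ge\varepsilon$, then $\varrho\gg\varepsilon q$, and we show that $R\to\infty$. When $\kappa\le4qL$ we have $r\ll q$, so \eqref{eq:lower} and \eqref{eq:Wlower} give $\log R\ge qg(\varepsilon)-O(\log q)$. When $\kappa>4qL$, Lemma~\ref{lem:real} gives $s_j(L)\ge L$ for all $j$ and $s_j(L)\ge2L$ for $j\ge\kappa/2$. Then \eqref{eq:lower} gives $\log R\ge(\kappa/2)\log2-O(\log\kappa)$. \qed

\section{Proof of Corollary~\ref{cor:elem}}
For $k=1$ we have $\widetilde W=W_0$, so assume $k\ge2$, and let $y\ge1$. The identity $(S-y)(S-\alpha)=\alpha$ says that $t=\tau$ is the critical point of $(t+y-1)^\kappa t^qe^{-qt}$. Hence $\tilde w:=\widetilde W'/\widetilde W=\kappa/S$. With $\beta=\tau/S\le1$ and $t=\tau(1+\xi)$,
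\[
W_\kappa(y)=\frac{q^q}{\Gamma(q)}\int_0^\infty(t+y-1)^\kappa t^{q-1}e^{-qt}\,dt
=\frac{\widetilde W(y)}{\Gamma^*(q)}\sqrt{\frac q{2\pi}}\int_{-1}^\infty e^{-qg(-\xi)-\kappa g(-\beta\xi)}\frac{d\xi}{1+\xi}.
\]
Let $D=q+\kappa\beta^2$. The last integrand is $O(e^{-cD\min\{\xi^2,|\xi|\}})$. Its exponent begins with $-D\xi^2/2$, and has third and fourth derivatives $O(D)$ on $|\xi|\le1/2$. The expansion used in Lemma~\ref{lem:laplace} therefore gives
\begin{equation}\label{eq:Wtilde}
W_\kappa(y)=\widetilde W(y)(1+\alpha\tau^2/S^2)^{-1/2}(1+O(1/q)).
\end{equation}

Next we compare derivatives. Write $s=s_\kappa$ and $S_-=y+\alpha-S$. Eliminating $x_{\kappa-1}$ between \eqref{eq:rec} and \eqref{eq:dx} gives
\[
(s-S)(s-S_-)=s^2-(y+\alpha)s+\alpha(y-1)=\frac{(y-1)s'-s}{q}.
\]
By Lemma~\ref{lem:complex}, the right-hand side and its derivative are $O(s/q)$. Also $s-S_-\ge\max\{y,\alpha\}-S_-\ge1/2$ and $s'-S_-'\ll1$. Thus $s-S$ and $s'-S'$ are $O(s/q)$, and so $\tilde w(y)-w(y)$ and $\tilde w'(y)-w'(y)$ are $O(w(y)/q)$.

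Let $\tilde\phi=\log(\ell'\,\widetilde W(\ell))$. By the last estimates and \eqref{eq:phi2},
\begin{equation}\label{eq:phitilde}
\vartheta^j\tilde\phi(v)=(1+O(1/q))\,\vartheta^j\phi(v)\qquad(0<v<1,\ j=1,2).
\end{equation}
In particular $\tilde u_q$ exists and is unique when $q$ is large. For real $v$ with $|\log(v/u)|\le1/(8\sigma)$, Lemma~\ref{lem:phi} and Cauchy's estimates give $\vartheta^2\phi(v)\asymp N\sigma^2$ and $\vartheta^3\phi(v)\ll N\sigma^3$. Hence $\log(\tilde u_q/u)\ll1/(q\sigma)$.

Moving $v$ from $u$ to $\tilde u_q$ thus changes $\phi(v)-M\log v$ by $O(N/q^2)=O(1/q)$. It changes $\vartheta^2\phi(v)$ and $w(\ell(v))$ by factors $1+O(1/q)$. By \eqref{eq:E}, \eqref{eq:Wtilde}, \eqref{eq:phitilde} and the bound on $(\log\Gamma^*)'$, we conclude that
\[
\Psi_q=\widetilde\Psi_q(1+\alpha\tau^2/S^2)^{-1/2}(1+O(1/q)).
\]
The corollary now follows from Theorem~\ref{thm:main}. \qed

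\begin{thebibliography}{BDN88}

\bibitem[ABT93]{ABT}
R.~Arratia, A.~D. Barbour, and S.~Tavar\'e.
\newblock On random polynomials over finite fields.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 114(2):347--368, 1993.

\bibitem[AP19]{AP}
A.~Afshar and S.~Porritt.
\newblock The function field Sathe--Selberg formula in arithmetic progressions and `short intervals'.
\newblock {\em Acta Arith.}, 187(2):101--124, 2019.

\bibitem[BDN88]{BDN}
M.~Balazard, H.~Delange, and J.-L. Nicolas.
\newblock Sur le nombre de facteurs premiers des entiers.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 306:511--514, 1988.

\bibitem[Car82]{Car}
M.~Car.
\newblock Factorisation dans $F_q[X]$.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 294(4):147--150, 1982.

\bibitem[Dat22]{Dat}
A.~Datta.
\newblock On the distribution of polynomials having a given number of irreducible factors over finite fields.
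\newblock arXiv:2206.12743, 2022.

\bibitem[EG20]{EG}
D.~Elboim and O.~Gorodetsky.
\newblock Uniform estimates for almost primes over finite fields.
\newblock arXiv:2008.05778, 2020; {\em Proc. Amer. Math. Soc.}, 150, 2022.

\bibitem[HT88]{HT}
A.~Hildebrand and G.~Tenenbaum.
\newblock On the number of prime factors of an integer.
\newblock {\em Duke Math. J.}, 56(3):471--501, 1988.

\bibitem[Hwa98]{Hwa}
H.-K. Hwang.
\newblock A Poisson $*$ negative binomial convolution law for random polynomials over finite fields.
\newblock {\em Random Structures Algorithms}, 13(1):17--47, 1998.

\bibitem[MW58]{MW}
L.~Moser and M.~Wyman.
\newblock Asymptotic development of the Stirling numbers of the first kind.
\newblock {\em J. London Math. Soc.}, 33:133--146, 1958.

\bibitem[Nic84]{Nic}
J.-L. Nicolas.
\newblock Sur la distribution des nombres entiers ayant une quantit\'e fix\'ee de facteurs premiers.
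\newblock {\em Acta Arith.}, 44:191--200, 1984.

\bibitem[Sat53]{Sat}
L.~G. Sathe.
\newblock On a problem of Hardy on the distribution of integers having a given number of prime factors. I.
\newblock {\em J. Indian Math. Soc. (N.S.)}, 17:63--82, 1953.

\bibitem[Sel54]{Sel}
A.~Selberg.
\newblock Note on a paper by L. G. Sathe.
\newblock {\em J. Indian Math. Soc. (N.S.)}, 18:83--87, 1954.

\bibitem[Sho26]{Sho}
S.~Shorrosh.
\newblock On the number of prime factors of a polynomial.
\newblock arXiv:2612.09605, 2026.

\bibitem[SV76]{SV}
E.~B. Saff and R.~S. Varga.
\newblock Zero-free parabolic regions for sequences of polynomials.
\newblock {\em SIAM J. Math. Anal.}, 7:344--357, 1976.

\bibitem[War93]{War}
R.~Warlimont.
\newblock Arithmetical semigroups. IV. Selberg's analysis.
\newblock {\em Arch. Math. (Basel)}, 60(1):58--72, 1993.

\end{thebibliography}

\end{document}
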